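\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain} \newtheorem{Theo}{Theorem}[section]
\theoremstyle{plain} \newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{plain} \newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark} \newtheorem{Rem}[Theo]{Remark}
\theoremstyle{definition} \newtheorem{Ass}[Theo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of $p$-adic polynomials]{Universality and fluctuations for the number of zeros of a random system of $p$-adic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

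\begin{abstract}
Evans showed that $d$ random polynomials of degree $N$ in each of $d$ variables, with independent Haar distributed coefficients in the Mahler basis, have on average
\[
p^{d \lfloor \log_p N \rfloor} \left(1 + p^{-1} + \cdots + p^{-d}\right)^{-1}
\]
common zeros in $\bZ_p^d$. We allow any independent coefficients that do not concentrate on one residue class modulo $p$. The mean square deviation of the number of simple zeros from Evans's value is at most a constant times $N^{d+1}/(N+1-p^{\lfloor \log_p N\rfloor})$, and this order is attained. The number of zeros also obeys a central limit theorem whose centering and scale do not depend on the law of the coefficients. It holds along all degrees if and only if $d \ge 3$, and along an explicit set of degrees of density one if $d \le 2$.
\end{abstract}

\maketitle

\section{Introduction}

The study of the real roots of a random polynomial has gone through three stages. The mean number of roots was found for Gaussian coefficients \cite{Kac}, its asymptotics were shown to be insensitive to the law of the coefficients \cite{IM}, and the fluctuations were shown to be normal \cite{Mas}. A central limit theorem for Gaussian systems in several variables is proved in \cite{AADL}, and \cite{AN} is a recent example of one for non-Gaussian coefficients.

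Over the $p$-adic numbers the first stage is due to Evans \cite{Ev06}, who expanded his polynomials in the Mahler basis. His formula in one variable was reproved and extended from $\bZ_p$ to $\bQ_p$ in \cite{KL}, by means of an integral geometry that is developed further in \cite{BKL}. Most later work concerns one variable and the monomial basis. In that setting, moments and correlation functions for Haar coefficients are found in \cite{BCFG, Car}, and universality theorems are proved in \cite{Shm, Shen1, Shen2}. The mean number of roots in $\bZ_p$ then stays bounded as the degree grows. In Evans's model it tends to infinity, and we know of no earlier result for that model on non-Haar coefficients, on the variance, or on limit laws. This paper carries out the second and third stages for it.

We need a little notation. Fix a prime $p$ and an integer $d \ge 1$. Write $v$ for the $p$-adic valuation and $|x| = p^{-v(x)}$. Vectors carry the maximum norm, and $\lambda$ is the Haar probability measure on $\bZ_p^d$. For a multi-index $k$ put $\binom{t}{k} := \prod_j \binom{t_j}{k_j}$, and let $e_1, \ldots, e_d$ be the unit multi-indices. The system we study is
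\[
F(t) = (F_1(t), \ldots, F_d(t)) := \sum_{k \in \{0, \ldots, N\}^d} \xi_k \binom{t}{k}, \qquad t \in \bZ_p^d,
\]
where $\xi_k = (\xi_{1,k}, \ldots, \xi_{d,k}) \in \bZ_p^d$.

\begin{Ass}
\label{A:main}
The random variables $\xi_{i,k}$ are independent, and for some fixed $\eps > 0$ we have $\bP\{\xi_{i,k} \equiv a \bmod p\} \le 1 - \eps$ for all $i$, $k$ and $a$. Their laws may depend on $i$, $k$ and $N$.
\end{Ass}

This is the condition used in \cite{Wood, Shen1}. It admits fair $0$--$1$ coefficients, and random signs when $p$ is odd. As in \cite{Ev06}, we speak of the \emph{Gaussian} case when the $\xi_{i,k}$ are Haar distributed on $\bZ_p$.

Let $Z$ be the number of simple zeros of $F$ in $\bZ_p^d$, that is, zeros at which the Jacobian matrix $JF$ is invertible. In the Gaussian case all zeros are almost surely simple; for the other zeros in general, see Remark~\ref{R:final}. Put
\[
r := \lfloor \log_p N \rfloor, \qquad s := N + 1 - p^r, \qquad
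\kappa := (1 + p^{-1} + \cdots + p^{-d})^{-1}.
\]
Evans's theorem gives $\bE[Z] = \mu_N := \kappa p^{dr}$ in the Gaussian case. Write $\sigma_N^2$ for the variance of $Z$ in that case.

\begin{Theo}
\label{T:lln}
Suppose that Assumption~\ref{A:main} holds. There is a constant $C = C(p,d,\eps)$ with the following properties.
\begin{itemize}
\item[(i)] For all $N \ge 1$,
\[
\bE[(Z - \mu_N)^2] \le C N^{d+1}/s.
\]
Hence, if $N \to \infty$ and either $d \ge 2$ or $s \to \infty$, then $Z/\mu_N \to 1$ in $L^q$ for every $q < \infty$. In particular, $\bE[Z] \sim \mu_N$.
\item[(ii)] For $N \ge p$ we have $\sigma_N^2 \ge C^{-1} N^{d+1}/s$. If $s/N \to 0$, then
\[
\sigma_N^2 \sim \frac{d \kappa^2 (1 - p^{-1})^2}{p^d - 1} \, p^{(d+1) r - \lceil \log_p s \rceil - d + 1}.
\]
\end{itemize}
\end{Theo}

Below, $W$ is a standard normal random variable. A \emph{normal mixture} is the law of $\sqrt{V} W$ for some $V \ge 0$ independent of $W$.

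\begin{Theo}
\label{T:clt}
Suppose that Assumption~\ref{A:main} holds, and that $N \to \infty$ along a sequence. If $d \ge 2$ or $s \to \infty$, then $\bE[Z] = \mu_N + o(\sigma_N)$ and every limit law of $(Z - \mu_N)/\sigma_N$ is a normal mixture. Suppose further that one of the following holds:
\begin{itemize}
\item[(a)] $d \ge 3$;
\item[(b)] $d = 2$ and $s \to \infty$;
\item[(c)] $d = 1$ and $s \, |N - a| \to \infty$ for each fixed integer $a \ge 0$, where $|\cdot|$ is the $p$-adic absolute value.
\end{itemize}
Then $\Var(Z) \sim \sigma_N^2$, and $(Z - \mu_N)/\sigma_N$ converges in law to $W$.
\end{Theo}

Conditions (b) and (c) hold along a set of degrees of density one, since almost all $N$ satisfy $s \ge N^{1/2}$ and $|N - a| \ge N^{-1/4}$ for $0 \le a \le \log N$. One might hope to dispense with the conditions on $N$ altogether. The next result shows that this is impossible, and that the conditions in Theorem~\ref{T:lln}(i) and in (b) are exactly the right ones.

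\begin{Prop}
\label{P:sharp}
Let $N \to \infty$.
\begin{itemize}
\item[(i)] Suppose that $d = 1$, $s$ is fixed and Assumption~\ref{A:main} holds. Put
\[
\zeta := \lambda\Big\{t : \sum_{c < s} \xi_{p^r + c} \binom{t}{c} \equiv 0 \bmod p\Big\}.
\]
Then $p^{-r} Z - 1 + p\zeta/(p+1) \to 0$ in $L^2$. Thus $Z/\mu_N$ has a non-degenerate limit law in the Gaussian case, while $Z/\mu_N \to 1 + p^{-1}$ for random signs when $p$ is odd and $N = p^r$.
\item[(ii)] If $d = 2$ and $s$ is fixed, then in the Gaussian case $(Z - \mu_N)/\sigma_N$ has a limit law that is not normal.
\item[(iii)] If $d = 1$ and $N = p^r + p^u$ with $u \to \infty$ and $r - u \to \infty$, then in the Gaussian case $(Z - \mu_N)/\sigma_N$ has a limit law with an atom of mass $1 - p^{-1}$ at $0$.
\end{itemize}
\end{Prop}

Section~\ref{S:prelim} collects the tools, and the proofs are in Sections~\ref{S:lln} and~\ref{S:clt}. Here is an informal account of the argument.

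On a ball of radius $p^{-r}$ the rescaled system has integral coefficients. Hensel's lemma then expresses the number of zeros through $F$ and $p^r JF$. Modulo $p$, the $j$-th column of $p^r JF(t)$ involves only the $\xi_k$ with $k_j \ge p^r$. There are about $N^{d-1} s$ of these, so averaging over $t$ leaves a relative variance of order $1/(N^{d-1} s)$. This explains the scale in Theorem~\ref{T:lln}.

A typical row of Pascal's triangle has many entries prime to $p$, so $F(t)$ is nearly uniform modulo a fixed power of $p$. That is not accurate enough. We can afford an error of only $o(N^{d/2})$ zeros, and so we need uniformity modulo $p^m$ with $p^m$ a large power of $N$. We get it by steering the number of carries in Kummer's theorem, which produces many binomial coefficients of nearly prescribed valuation. A separate argument bounds the number of zeros in the few balls where this fails. Finally, we condition on the coefficients of highest index. What remains is close to a sum of independent terms, and the limit is normal when the conditional variance concentrates.

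Several ingredients have precedents. The integral formula for the number of zeros is a finite version of the Kac--Rice formulas of \cite{Ev06, Car}, and Lemma~\ref{L:binom} is essentially due to Amice \cite{Am}. The bound \eqref{E:fourier} is standard; see \cite{Wood}. Fourier methods are applied to random polynomials over finite fields in \cite{BV, HPX}. Lemma~\ref{L:weight} is a weak form of the weight bound in \cite{MCJ}. The use of the theorems of Lucas and Kummer to show that Pascal's triangle randomizes a non-uniform input comes from the theory of linear cellular automata \cite{PY, MMPY}.

\section{Preliminaries}
\label{S:prelim}

Throughout, $N$ is large and $C$ denotes a constant, depending on $p$, $d$ and $\eps$, that may change from line to line. A quantity is \emph{negligible} if it is $O(N^{-q})$ for every $q$. Integrals are with respect to $\lambda$.

We use three classical facts. Lucas's theorem says that $\binom{a}{k}$ is congruent modulo $p$ to the product of the binomial coefficients of corresponding base $p$ digits. Kummer's theorem says that
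\begin{equation}
\label{E:kummer}
v\left(\binom{a}{k}\right) = \#\{x \ge 1 : k \bmod p^x > a \bmod p^x\}, \qquad 0 \le k \le a.
\end{equation}
B\'ezout's theorem says that $d$ polynomials of degree at most $D$ in $d$ variables have at most $D^d$ simple common zeros. In particular, $Z \le (dN)^d$. We also need that a Haar distributed $d \times d$ matrix $H$ over $\bZ_p$ satisfies
\begin{equation}
\label{E:det}
\bE[|\det H|] = \kappa, \qquad \bP\{|\det H| = p^{-j}\} \le p^{-j};
\end{equation}
see Theorem 4.1 of \cite{Ev02} and Section 3 of \cite{Ev06}.

\begin{Lemma}
\label{L:binom}
\begin{itemize}
\item[(i)] Let $t \in \bZ_p$, $0 \le l \le r$ and $k < p^{r+1}$. The coefficients of the polynomial $x \mapsto \binom{t + p^l x}{k}$ have valuation at least $-p^{r+1-l}$, and they lie in $\bZ_p$ if $l = r$.
\item[(ii)] For integers $l \ge 0$, $0 \le a, c < p^l$ and $0 \le h < p$,
\[
\binom{a + p^l y}{c + p^l h} \in \binom{a}{c} \binom{y}{h} + p \bZ_p[y].
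\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The coefficients of $\prod_{i<k} (t - i + p^l x)$ have valuation at least $\sum_{i<k} \min(l, v(t-i)) \ge \sum_{1 \le j \le l} \lfloor k/p^j \rfloor$. Subtract $v(k!) = \sum_{j \ge 1} \lfloor k/p^j \rfloor$.

(ii) Write $\omega := (1+T)^{p^l} - 1 = T^{p^l} + p Q(T)$, where $Q \in T\bZ[T]$. Then
\[
\sum_k \binom{a + p^l y}{k} T^k = (1+T)^a \sum_n y(y-1) \cdots (y-n+1) \frac{\omega^n}{n!}.
\]
Expand $\omega^n/n!$ by the binomial theorem, and note that $p^j/j! \in p\bZ_p$ for $j \ge 1$. Modulo $T^{p^{l+1}}$ and $p$, this leaves $T^{np^l}/n!$ if $n < p$ and $0$ otherwise.
\end{proof}

For $t \in \bZ_p^d$, part (i) shows that $G(x) := F(t + p^r x)$ has coefficients in $\bZ_p$ and that
\begin{equation}
\label{E:growth}
|G(x)| \le p^C \quad \text{for } x \in \bC_p^d \text{ with } |x| \le p^d.
\end{equation}
Here $\bC_p$ is the completed algebraic closure of $\bQ_p$. In particular, the coefficients of $G$ in degree $n$ have valuation at least $n - C$.

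Put $A(t) := p^r JF(t)$, and call $v(\det A(t))$ the \emph{level} of a zero $t$. For $j \ge 0$ define
\[
\begin{split}
g_j(y, A) & := p^{d(2j+1) - j} \, \mathbf{1}\{|y| \le p^{-2j-1}, \ |\det A| = p^{-j}\}, \\
g_j^*(y, A) & := p^{(2d-1) j} \, \mathbf{1}\{|y| \le p^{-2j}, \ |\det A| \le p^{-j}\}.
\end{split}
\]
Both depend only on $(y, A)$ modulo $p^{2j+1}$.

\begin{Lemma}
\label{L:count}
Let $U \subseteq \bZ_p^d$ be a ball of radius $p^{-r}$.
\begin{itemize}
\item[(i)] The number of zeros of level $j$ in $U$ is $p^{dr} \int_U g_j(F(t), A(t)) \, dt$, and it is at most $C(j+1)^d$.
\item[(ii)] If $U$ contains a zero of level at least $j$, simple or not, then $p^{dr} \int_U g_j^*(F(t), A(t)) \, dt \ge 1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Work with $G$ on $\bZ_p^d$.

(i) Suppose that $H := JG(x)$ has $|\det H| = p^{-j}$. Then $|\det JG| = p^{-j}$ on all of $x + p^{j+1} \bZ_p^d$, and
\[
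G(x + p^{j+1} z) = G(x) + p^{j+1} H (z + p Q(z))
\]
for some $Q \in \bZ_p[z]^d$. The map $z \mapsto z + pQ(z)$ is an isometric bijection of $\bZ_p^d$. So $G$ maps this ball bijectively onto a coset of $p^{j+1} H \bZ_p^d \supseteq p^{2j+1} \bZ_p^d$, multiplying measure by $p^{-j}$. Either the coset misses $p^{2j+1} \bZ_p^d$, or the ball contains exactly one zero and $|G| \le p^{-2j-1}$ on a subset of it of measure $p^{j - d(2j+1)}$. This proves the formula.

The formula holds for any system with integral coefficients. The count is therefore unchanged if we discard the terms of $G$ of degree greater than $2j + C$, and B\'ezout's theorem gives the bound.

(ii) Let $x$ be the zero. If $JG(x) z \equiv 0 \bmod p^j$, then $G \equiv 0 \bmod p^{2j}$ and $\det JG \equiv 0 \bmod p^j$ at $x + p^j z$. By the theory of elementary divisors, the kernel of $JG(x)$ modulo $p^j$ has at least $p^j$ elements. These points therefore fill a set of measure at least $p^{-(2d-1)j}$.
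\end{proof}

The next result bounds the number of zeros of all levels at once.

\begin{Lemma}
\label{L:local}
Outside an event of negligible probability, no ball of radius $p^{-r}$ in $\bZ_p^d$ contains more than $r^C$ zeros of $F$, simple or not.
\end{Lemma}

\begin{proof}
There are $p^{dr}$ balls, so it suffices to treat one, with $G(x) = F(t + p^r x)$. Call $x \in \bC_p^d$ with $|x| \le p^d$ \emph{generic} if some coordinate $x_j$ is at distance at least $1$ from every number of degree less than $r^2$ over $\bQ_p$. We claim that for such $x$,
\begin{equation}
\label{E:smallball}
\bP\{|G_i(x)| < p^{-2r^3}\} \le (1 - \eps)^{r^2}.
\end{equation}
Condition on all coefficients except $\xi_{i, n e_j}$, $0 \le n < r^2$. Two choices of these that are incongruent modulo $p$ give values of $G_i(x)$ that differ by $Q(x_j)$, where $Q(X) = Q_0(t_j + p^r X)$. Here $Q_0$ has degree less than $r^2$ and, by the orthonormality of the Mahler basis, supremum norm $1$ on $\bZ_p$. Hence some coefficient of $Q$ has absolute value at least $p^{-r^3}$. Every root $\alpha$ of $Q$ satisfies $|x_j - \alpha| \ge p^{-d} \max(1, |\alpha|)$, so $|Q(x_j)| \ge p^{-r^3 - dr^2} \ge p^{-2r^3}$. The event in \eqref{E:smallball} thus confines the $r^2$ coefficients to one class modulo $p$, which proves the claim.

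We now eliminate the variables one at a time. For $0 \le i \le d$, a \emph{cover of rank $n$} for $G_1, \ldots, G_i$ consists of the following data:
\begin{itemize}
\item linear forms $y = (y_1, \ldots, y_{d-i})$ in $x$ whose coefficients have absolute value at most $1$;
\item a commutative algebra $\cB$ that is free of rank $n$ over the Tate algebra $\cA$ of the polydisc $|y| \le p^{d-i}$ over $\bC_p$;
\item a $\bC_p$-algebra map $\bC_p[x] \to \cB$ taking the forms $y$ to the variables of $\cA$.
\end{itemize}
We require that the $\bC_p$-points of $\cB$ map into $\{|x| \le p^d\}$, and that their images include every common zero of $G_1, \ldots, G_i$ with $|x| \le 1$. For $i = 0$ we may take $y = x$ and $\cB = \cA$. For $i = d$, a cover of rank $n$ shows that there are at most $n$ zeros.

Let $i < d$, condition on $G_1, \ldots, G_i$, and suppose that they have a cover of rank $n$. The field $\bQ_p$ has finitely many extensions of degree less than $r^2$, and each is locally compact. So the non-generic points lie in finitely many open unit polydiscs, which $y_1$ maps into finitely many open unit discs. The residue field of $\bC_p$ is infinite. We can therefore choose $z$ with $|z| \le 1$ such that the points of $\cB$ above $y = z$, of which there are at most $n$, are all generic.

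Let $f = \sum f_\alpha y^\alpha \in \cA$ be the norm of $G_{i+1} \in \cB$. Its value at $y$ is the product of the values of $G_{i+1}$ at the points above $y$, counted with multiplicities that sum to $n$. By \eqref{E:growth}, $|f| \le p^{Cn}$ for $|y| \le p^{d-i}$. By \eqref{E:smallball}, $|f(z)| \ge p^{-2r^3 n}$ except with conditional probability $n(1-\eps)^{r^2}$. In that case, on the smaller polydisc of radius $p^{d-i-1}$ the largest term of $f$ has size at least $p^{-2r^3 n}$, whereas a term of degree $D$ has size at most $p^{Cn - D}$. The largest terms thus have degree at most $Cr^3 n$.

Let $\cA'$ be the Tate algebra of the smaller polydisc. After an invertible linear change of $y$ over the integers of $\bC_p$, the series $f$ is distinguished of some degree $D \le Cr^3 n$ in the last variable. By Weierstrass division \cite[\S 5.2]{BGR}, $\cA'/(f)$ is free of rank $D$ over the Tate algebra in the other variables. Hence $\cB \otimes_{\cA} \cA'/(f)$ is a cover of rank $nD \le Cr^3 n^2$ for $G_1, \ldots, G_{i+1}$. After $d$ steps the rank is at most $r^C$, and the total probability of failure is at most $r^C (1-\eps)^{r^2}$.
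\end{proof}

We turn to characters. Let $R := \bZ_p[T_1, \ldots, T_d]/(T_1^{N+1}, \ldots, T_d^{N+1})$, and for $f = \sum f_k T^k \in R$ put $\langle f \rangle := \sum f_k \xi_k$. The elements $(1+T)^t := \prod_j (1+T_j)^{t_j}$ and
\[
L_j := p^r \log(1 + T_j) = \sum_{h=1}^N (-1)^{h-1} \frac{p^r}{h} T_j^h
\]
lie in $R$. We have $F(t) = \langle (1+T)^t \rangle$, and the $j$-th column of $A(t)$ is $A_j(t) = \langle (1+T)^t L_j \rangle$. Modulo $p^m$, $L_j$ is a polynomial in $T_j^{p^{r-m+1}}$. Modulo $p$, its lowest term is $T_j^{p^r}$.

Fix a character $\chi$ of $\bQ_p$ with kernel $\bZ_p$. For $\gamma = \sum \gamma_k T^k$ in $R \otimes (\bQ_p/\bZ_p)^d$, put
\[
\Phi(\gamma) := \chi\Big(\sum_k \gamma_k \cdot \xi_k\Big), \qquad I(\gamma) := \int \Phi((1+T)^t \gamma) \, dt.
\]
In the Gaussian case $\bE[\Phi(\gamma)] = \mathbf{1}\{\gamma = 0\}$. In general, if at least $n$ of the $\gamma_k$ have order between $p$ and $p^m$, then
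\begin{equation}
\label{E:fourier}
|\bE[\Phi(\gamma)]| \le \exp(-\eps n p^{-2m}).
\end{equation}
Indeed, if $a \in \bQ_p/\bZ_p$ has order $p^l > 1$ and $\xi'$ is an independent copy of $\xi = \xi_{i,k}$, then $|\bE[\chi(a\xi)]|^2 = \bE[\mathrm{Re}\,\chi(a(\xi - \xi'))] \le 1 - 8 \eps p^{-2l}$.

A \emph{box} is a set $B = \prod_i \{0, \ldots, p^{l_i} - 1\}$, and the numbers $p^{l_i}$ are its sides. The \emph{reduction} of $t \in \bZ_p^d$ to $B$ is obtained by reducing each coordinate modulo the corresponding side. It determines $\binom{t}{c} \bmod p$ for $c \in B$. Write $\nu(a)$ for the number of non-zero base $p$ digits of $a \in B$, and call $a$ \emph{sparse} if $\nu(a) < \delta \log_p \#B$. By the usual entropy bound for binomial tails, we may fix $\delta = \delta(p) > 0$ so that every box has at most $(\#B)^{1/4}$ sparse elements.

\begin{Lemma}
\label{L:weight}
Let $a_1, \ldots, a_q$ be distinct elements of a box $B$, and let $\gamma_1, \ldots, \gamma_q \in \bZ/p\bZ$ with $\gamma_1 \ne 0$. Then $\sum_l \gamma_l \binom{a_l}{c} \ne 0$ for at least $2^{\nu(a_1) - q + 1}$ values of $c \in B$.
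\end{Lemma}

\begin{proof}
Choose a set $S$ of at most $q-1$ digit positions on which $a_1$ differs from each other $a_l$. There are at least $2^{\nu(a_1) - q + 1}$ ways to fix the digits of $c$ outside $S$ so that the corresponding Lucas factors of $\binom{a_1}{c}$ are non-zero. Regard the remaining Lucas products as functions of the digits of $c$ in $S$. Those belonging to distinct digit strings on $S$ are linearly independent, because Pascal's matrix is unitriangular. So the sum is non-zero for some choice of these digits.
\end{proof}

\begin{Lemma}
\label{L:average}
Suppose that $p^m \beta = 0$ and $\beta \ne 0$, and let $\bar\beta$ be the last non-zero term of $\beta, p\beta, p^2\beta, \ldots$. Suppose that, for some $i$ and $w$, every exponent of $T_i$ in $\bar\beta$ is a multiple of $p^w$, and that $\bar\beta$ contains a monomial $T^k$ with $k_i + p^w \le N + 1$. Then
\[
\bE[|I(\beta)|^2] \le 2p^{-3w/4} + \exp(-\eps p^{-2m} 2^{\delta w - 1}).
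\]
\end{Lemma}

\begin{proof}
The left side is $\iint \bE[\Phi(((1+T)^t - (1+T)^{t'}) \beta)] \, dt \, dt'$. We may take $k$ minimal in the support of $\bar\beta$ for the coordinatewise order. For $0 \le c < p^w$, the coefficient of $T^{k + c e_i}$ in $((1+T)^t - (1+T)^{t'}) \bar\beta$ is then $\bar\beta_k (\binom{t_i}{c} - \binom{t'_i}{c})$. Outside a set of pairs of measure $2p^{-3w/4}$, the residues of $t_i$ and $t_i'$ modulo $p^w$ are distinct and the first is not sparse. Apply Lemma~\ref{L:weight} and \eqref{E:fourier}.
\end{proof}

\section{Proof of Theorem~\ref{T:lln}}
\label{S:lln}

Call $k$ \emph{low} if every $k_j < p^r$. Let $F^-$ be the sum of the low terms of $F$, and let $\cT$ be the $\sigma$-field generated by the other coefficients. By Lemma~\ref{L:binom}(ii), the \emph{jet} $(F^-(t), p^{r-1} JF^-(t))$ is integral. Hence $A(t) \bmod p$ is $\cT$-measurable.

Let $B_0$ be the box with all sides $p^{r-1}$, and put $U_b := b + p^{r-1} \bZ_p^d$ for $b \in B_0$. Call a pair $(b, b')$ \emph{$m$-uniform} if, for all $t \in U_b$ and $t' \in U_{b'}$, the joint law of the two jets modulo $p^m$ is within $\exp(-r^2)$ of uniform in total variation.

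\begin{Lemma}
\label{L:uniform}
\begin{itemize}
\item[(i)] There is a constant $c_0 \in (0,1)$ such that every pair of distinct non-sparse elements of $B_0$ is $\lfloor c_0 r \rfloor$-uniform.
\item[(ii)] Uniformly for $1 \le m \le dr + 3$, at most $N^{d + o(1)} p^m$ pairs fail to be $m$-uniform.
\end{itemize}
\end{Lemma}

\begin{proof}
The $F_i$ are independent and there are only $p^{O(r)}$ characters. So it suffices to bound by $\exp(-r^3)$ the modulus of the expectation of each non-trivial character of the two jets of a single $F_i^-$. Write the two points as $a + p^{r-1} y_a$, $a \in \{b, b'\}$. The character is $\chi(\sum_k \gamma_k \xi_{i,k})$, summed over low $k$, where
\[
\gamma_k = \sum_a \Big(\beta_{a,0} + \sum_{j=1}^d \beta_{a,j} \frac{\partial}{\partial y_j}\Big) \binom{a + p^{r-1} y}{k} \bigg|_{y = y_a}.
\]
The numbers $v_a := \min_j v(\beta_{a,j})$ satisfy $-m \le \min_a v_a \le -1$.

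Let $B \subseteq B_0$ be a box. Let $\tau$ be a multi-index with $\tau \le b$ and $\tau \le b'$ whose reduction to $B$ is $0$. For $c \in B$ and $h \in \{0, e_1, \ldots, e_d\}$, the index $k = \tau + c + p^{r-1} h$ is low. Put $t = a + p^{r-1} y$ in the identity
\[
\binom{t}{k} = \binom{t}{\tau} \binom{t - \tau}{k - \tau} \Big/ \binom{k}{\tau}.
\]
The first factor is $\binom{a}{\tau} \prod_j \prod_{l < \tau_j} (1 + p^{r-1} y_j/(a_j - l))$, where $0 < a_j - l < p^{r-1}$. The second lies in $\binom{a}{c} y^h + p\bZ_p[y]$ by Lemma~\ref{L:binom}(ii). The denominator is $1$ modulo $p$ by Lucas's theorem. Therefore
\[
\binom{a + p^{r-1} y}{k} \in \binom{a}{\tau} \left( \binom{a}{c} y^h + p \bZ_p[y] \right).
\]
Define $w = w(\tau)$ by $-w := \min_a \big(v_a + v(\binom{a}{\tau})\big)$. Then
\[
p^w \gamma_k \equiv \sum_a p^w \binom{a}{\tau} \beta'_{a,h} \binom{a}{c} \bmod p,
\]
where $\beta'_{a,0} := \beta_{a,0}$ and $\beta'_{a,e_j} := \beta_{a,0} y_{a,j} + \beta_{a,j}$. Since $\min_h v(\beta'_{a,h}) = v_a$, some $p^w \binom{a}{\tau} \beta'_{a,h}$ is a unit.

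Suppose that $w \ge 1$, and that $b$ and $b'$ have distinct reductions to $B$, each with at least $\nu$ non-zero digits. By Lemma~\ref{L:weight}, at least $2^{\nu-1}$ of the $\gamma_k$ have valuation exactly $-w$. By \eqref{E:fourier}, the expectation has modulus at most
\begin{equation}
\label{E:key}
\exp(-\eps 2^{\nu - 1} p^{-2w}).
\end{equation}
Part (i) follows on taking $B = B_0$ and $\tau = 0$, for then $w \le m$ and $\nu \ge \delta d (r-1)$.

For part (ii), choose $b$ and $b'$ independently and uniformly from $B_0$. Put $D := \lceil \sqrt{r} \rceil$, $P := p^D$, $\Lambda := \lfloor (r-1)/D \rfloor$ and $m' := \lceil m/D \rceil + 2d$. Call a position $(j, l)$, with $1 \le j \le d$ and $0 \le l < \Lambda$, \emph{ordinary} if the $l$-th base $P$ digits of $b_j$ and $b'_j$ both lie outside $\{0, P-1\}$. Positions are ordinary independently, each with probability at least $1 - 4/P$.

List the positions by increasing $j$ and, for each $j$, by decreasing $l$. \emph{Select} the first $m'$ ordinary positions, and call the positions after the last selected one \emph{free}. The free positions are the digits of a box $B$. Call the pair \emph{bad} in any of three cases: there are fewer than $m'$ ordinary positions; the reductions of $b$ and $b'$ to $B$ coincide; or one of these reductions has fewer than $r^{2/3}$ non-zero base $p$ digits.

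The probability that there are exactly $f$ free positions is at most $2^{d\Lambda} (4/P)^{d\Lambda - f - m'}$. With $f = 0$, this also bounds the probability of the first case. Given $f$, the free digits are independent and uniform, so the other two cases have conditional probability at most $N^{o(1)} P^{-f}$. Summing over $f$, the pair is bad with probability at most
\[
N^{o(1)} P^{m' - d\Lambda} = N^{-d + o(1)} p^m.
\]
It remains to show that a pair which is not bad is $m$-uniform. By \eqref{E:key}, it is enough to find $\tau$ with $1 \le w(\tau) \le 2D$.

For each coordinate $j$ that has a selected position, let $l_j^-$ and $l_j^+$ be the lowest and highest such positions. Consider those $\tau$ whose base $P$ digits are $0$ or $P-1$, and are non-zero only in the windows $l_j^- \le l < l_j^+$. Any such $\tau$ reduces to $0$ in $B$. The digit of $a_j$ at $l_j^+$ is non-zero, so $\tau \le a$, and no $x \ge (l_j^+ + 1) D$ contributes to \eqref{E:kummer} for $\binom{a_j}{\tau_j}$.

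Fill the windows as follows, starting from $\tau = 0$. Insert a digit $P-1$ at position $l_j^+ - 1$, slide it down one place at a time to the lowest vacant position of the window, and repeat. An insertion leaves $\tau_j \bmod p^x$ unchanged for $x \le (l_j^+ - 1) D$. A slide from $l$ to $l-1$ leaves it unchanged for $x \le (l-1) D$ and decreases it for $x \ge (l+1) D$. By \eqref{E:kummer}, each step raises $v(\binom{a}{\tau})$ by at most $2D$, for $a = b$ and for $a = b'$. So each step lowers $w$ by at most $2D$.

At the start, $w \ge 1$. At the end, $\tau_j = P^{l_j^+} - P^{l_j^-}$. The digit of $a_j$ at $l_j^-$ is less than $P-1$, so every $x$ with $(l_j^- + 1) D \le x \le l_j^+ D$ contributes to \eqref{E:kummer}. Hence
\[
v\left(\binom{a}{\tau}\right) \ge D \sum_j (l_j^+ - l_j^- - 1) \ge D (m' - 2d) \ge m,
\]
and $w \le 0$. The last $\tau$ along the way with $w \ge 1$ has $w \le 2D$, as required.
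\end{proof}

For a matrix $\bar A$ modulo $p$, let $\psi_j(\bar A)$ be the mean of $g_j(y, H)$ when $y$ is uniform on $\bZ_p^d$ and $H$ is uniform among the matrices that reduce to $\bar A$. By \eqref{E:det}, $\psi_j \le C p^{-2j}$, and the corresponding mean of $g_j^*$ obeys the same bound. The sum $\psi := \sum_j \psi_j$ is the conditional mean of $|\det H|$ given $\bar A$, so its average is $\kappa$.

Let $Z_K$ be the number of simple zeros of level at least $K$, and put
\[
\bar Z_K := p^{dr} \int \sum_{j \ge K} \psi_j(A(t)) \, dt, \qquad \bar Z := \bar Z_0.
\]

\begin{Prop}
\label{P:tail}
For each fixed $K \ge 0$,
\[
\bE[(Z_K - \bar Z_K)^2] \le (C p^{-K} + o(1)) N^d.
\]
\end{Prop}

\begin{proof}
For a set $S$ of non-negative integers, let $\Delta_b^S$ be the number of zeros in $U_b$ with level in $S$, minus $p^{dr} \int_{U_b} \sum_{j \in S} \psi_j(A(t)) \, dt$. Put $X_b^j := p^{dr} \int_{U_b} g_j^*(F(t), A(t)) \, dt$. By Lemmas~\ref{L:count} and~\ref{L:local}, outside an event of negligible probability,
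\begin{equation}
\label{E:crude}
|\Delta_b^S| \le r^C \min(1, X_b^j + p^{-2j}) \quad \text{whenever } S \subseteq [j, \infty).
\end{equation}
That event can be ignored, because $|\Delta_b^S| \le C N^d$ always.

Suppose that $(b, b')$ is $(2\ell+1)$-uniform and that $j, j' \le \ell \le dr/2$. Condition on $\cT$ and use Lemma~\ref{L:count}(i). Up to negligible errors, we get
\begin{equation}
\label{E:pair}
\bE[\Delta_b^{\{j\}} \Delta_{b'}^{\{j'\}}] = 0, \quad
\bE[X_b^j] \le C p^{-2j}, \quad
\bE[X_b^j X_{b'}^{j'}] \le C p^{-2j - 2j'}.
\end{equation}

By \eqref{E:crude}, the sparse $b$ contribute at most $N^{d/4} r^C$ to $Z_K - \bar Z_K$. From now on, sums run over non-sparse $b$. Put $j_0 := \lfloor c_0 r/3 \rfloor$, so that all pairs of distinct such elements are $(2j_0 + 1)$-uniform.

Consider first the levels in $[K, j_0]$. For these, Lemma~\ref{L:count} and \eqref{E:pair} give $\bE[(\Delta_b^{\{j\}})^2] \le C (j+1)^{2d} p^{-2j}$, so that $\bE[(\Delta_b^{[K, j_0]})^2] \le C p^{-K}$. The cross terms are negligible. Hence
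\[
\bE\Big[\Big(\sum_b \Delta_b^{[K, j_0]}\Big)^2\Big] \le (C p^{-K} + o(1)) N^d.
\]

Now put $\Delta_b := \Delta_b^{(j_0, \infty)}$. By \eqref{E:crude} and \eqref{E:pair}, $\bE[\Delta_b^2] \le r^C p^{-2j_0}$. For $b \ne b'$, let $\ell = \ell(b, b') \ge j_0$ be the largest integer not exceeding $dr/2$ such that the pair is $(2\ell + 1)$-uniform. Write
\[
\Delta_b \Delta_{b'} = \Delta_b^{(j_0, \ell]} \Delta_{b'}^{(j_0, \ell]} + \Delta_b^{(j_0, \ell]} \Delta_{b'}^{(\ell, \infty)} + \Delta_b^{(\ell, \infty)} \Delta_{b'}.
\]
The first term has negligible mean. By \eqref{E:crude} and \eqref{E:pair}, the other two have absolute mean at most $r^C p^{-2j_0 - 2\ell}$. At most $N^{d + o(1)} p^{2\ell}$ pairs have a given value of $\ell$. This follows from Lemma~\ref{L:uniform}(ii) if $\ell < \lfloor dr/2 \rfloor$, and it is trivial if $\ell = \lfloor dr/2 \rfloor$. Therefore
\[
\bE\Big[\Big(\sum_b \Delta_b\Big)^2\Big] \le N^{d + o(1)} p^{-2j_0} = o(N^d). \qedhere
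\]
\end{proof}

It remains to understand $\bar Z$. The characters of $A(t) \bmod p$ are $\Phi((1+T)^t \alpha)$, where $\alpha = \sum_j \alpha_j L_j$ and $\alpha_j \in (p^{-1} \bZ_p/\bZ_p)^d$. Thus
\begin{equation}
\label{E:expand}
\bar Z - \mu_N = p^{dr} \sum_{\alpha \ne 0} \hat\psi(\alpha) I(\alpha),
\end{equation}
where $\hat\psi$ is the Fourier transform of $\psi$. Put $u := \lfloor \log_p s \rfloor \le r$. Let $B_j$ be the box with $j$-th side $p^u$ and other sides $p^r$. Its size $n := p^{u + (d-1) r}$ is of order $N^{d-1} s$.

\begin{Lemma}
\label{L:second}
For $\alpha \ne 0$ as above, $\bE[|I(\alpha)|^2] \le C/n$. If two of the $\alpha_j$ are non-zero, then $\bE[|I(\alpha)|^2] \le p^{-dr} + C n^{-3/2}$.
\end{Lemma}

\begin{proof}
For $c \in B_j$, the coefficient of $T^{p^r e_j + c}$ in $(1+T)^t \alpha$ is $\alpha_j \binom{t}{c}$. Suppose that $\alpha_j \ne 0$, and that the reductions of $t$ and $t'$ to $B_j$ are distinct and not both sparse. Then Lemma~\ref{L:weight} and \eqref{E:fourier} give
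\[
|\bE[\Phi(((1+T)^t - (1+T)^{t'}) \alpha)]| \le C n^{-3/2}.
\]
The reductions coincide on a set of pairs of measure $1/n$, and they are both sparse on a set of measure at most $n^{-3/2}$. This proves the first bound. For the second, note that if the reductions coincide for two values of $j$, then $t \equiv t' \bmod p^r$.
\end{proof}

Proposition~\ref{P:tail} with $K = 0$, equation \eqref{E:expand} and Lemma~\ref{L:second} give
\[
\bE[(Z - \mu_N)^2] \le C N^d + C N^{2d}/n \le C N^{d+1}/s.
\]
Small values of $N$ are absorbed into $C$. Since $Z/\mu_N$ is bounded, part (i) of the theorem follows.

For part (ii), take Gaussian coefficients and $r \ge 1$. By Lemma~\ref{L:binom}(ii), the coefficients with indices $0$ and $p^{r-1} e_j$, $1 \le j \le d$, make the jet at any one point exactly uniform. So $\bar Z = \bE[Z \mid \cT]$, and
\[
\sigma_N^2 = \Var(\bar Z) + \bE[(Z - \bar Z)^2].
\]
If $(1+T)^h \alpha = \alpha'$, then comparing the coefficients of the $T_j^{p^r}$ gives $\alpha = \alpha'$. Hence
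\[
\Var(\bar Z) = p^{2dr} \sum_{\alpha \ne 0} |\hat\psi(\alpha)|^2 \, \lambda\{h : (1+T)^h \alpha = \alpha\}.
\]
Suppose that only $\alpha_j$ is non-zero. The condition on $h$ is then that $T_j^{p^r} ((1+T)^h - 1) \equiv 0 \bmod p$ in $R$. This says that $p^{v(h_j)} \ge s$ and $v(h_i) \ge r+1$ for $i \ne j$, so it has measure $p^{-\lceil \log_p s \rceil - (d-1)(r+1)}$.

The terms of the Fourier series of $\psi$ in which only $\alpha_j$ is non-zero add up to $\varphi(A_j)$. Here $\varphi(z) + \kappa$ is the mean of $|\det H|$ given that one column of $H$ is congruent to $z$ modulo $p$. The function $\varphi$ has mean zero, equals $\kappa/p - \kappa$ at $z = 0$, and is constant on $z \ne 0$ by invariance under $GL(d, \bZ_p)$. Its variance is therefore $\kappa^2 (1 - p^{-1})^2/(p^d - 1)$.

So the terms with a single non-zero $\alpha_j$ contribute to $\Var(\bar Z)$ exactly the expression displayed in Theorem~\ref{T:lln}(ii). This gives the lower bound. When $s/N \to 0$, Proposition~\ref{P:tail} and Lemma~\ref{L:second} show that all other contributions to $\sigma_N^2$ are $o(N^{2d}/n)$. This completes the proof.

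\section{Proof of Theorem~\ref{T:clt}}
\label{S:clt}

We will use the following form of the method of moments twice.

\begin{Lemma}
\label{L:moments}
Let $n \to \infty$, and let $Y = n^{-1/2} \sum_b f_b(\eta_b)$ be a sum of $O(n)$ terms. Here the $\eta_b$ take values in a fixed finite group and are jointly independent of a $\sigma$-field $\cF$. The $f_b$ are uniformly bounded, $\cF$-measurable real functions of mean zero on the group. Suppose that, after $O(n^{1/4})$ indices are excluded, any $q$ distinct $\eta_b$ are jointly within $O(n^{-q})$ of uniform in total variation, for each fixed $q$. Let $V$ be the conditional variance, given $\cF$, that $Y$ would have if the $\eta_b$ were independent and uniform. Then, for each $q$,
\[
\bE[Y^q] = \bE[V^{q/2}] \, \bE[W^q] + o(1).
\]
In particular, if $V$ converges in law to $V_\infty$, then $Y$ converges in law to the normal mixture $\sqrt{V_\infty} W$.
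\end{Lemma}

\begin{proof}
The excluded terms contribute $O(n^{-1/4})$ to $Y$. Condition on $\cF$ and expand the $q$-th power of the rest. Replacing the $\eta_b$ by independent uniform variables changes the expectation by $O(n^{-q/2})$. For independent, bounded, centered summands, the $q$-th moment is $V^{q/2} \bE[W^q] + o(1)$ uniformly. Since $V$ is bounded, the mixture is determined by its moments.
\end{proof}

By passing to subsequences, we may assume that $s/N$ either tends to $0$ or is bounded away from $0$.

\medskip
\noindent
{\bf The case $s/N \to 0$.}
Here $L_j \equiv T_j^{p^r} \bmod p$. The quantity $n = \#B_j$ tends to infinity and is $o(p^{dr})$, and $\sigma_N$ is of order $p^{dr} n^{-1/2}$. By Proposition~\ref{P:tail} and Lemma~\ref{L:second},
\[
Z - \mu_N = p^{dr} n^{-1/2} \, Y + o(\sigma_N) \ \text{ in } L^2, \qquad
Y := n^{1/2} \sum_j \int \varphi(A_j(t)) \, dt.
\]
Call the indices in the disjoint sets $p^r e_j + B_j$ \emph{inner}, and let $\cF$ be generated by the other coefficients. For $b \in B_j$ put
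\[
\eta_{j,b} := \sum_{c \in B_j} \binom{b}{c} \xi_{p^r e_j + c} \bmod p.
\]
If $t$ reduces to $b$, then $A_j(t)$ is congruent to $\eta_{j,b}$ plus an $\cF$-measurable term. So $Y$ has the form in Lemma~\ref{L:moments}. The uniformity hypothesis holds for non-sparse $b$, by Lemma~\ref{L:weight} and \eqref{E:fourier}. This proves the assertions about the mean and about normal mixtures.

Gaussian inner coefficients make the $\eta_{j,b}$ independent and uniform, so we may use them to compute $V$. Let $H_j$ be the set of $h \in \bZ_p^d$ that reduce to $0$ in $B_j$; it has measure $1/n$. Expanding $\varphi$ in characters gives
\begin{equation}
\label{E:V}
V = n \sum_j \sum_{a \ne 0} |\hat\varphi(a)|^2 \int_{H_j} I\big(a T_j^{p^r} ((1+T)^h - 1)\big) \, dh,
\end{equation}
where $a$ runs over $(p^{-1} \bZ_p/\bZ_p)^d$. Write $\beta$ for the argument of $I$. If $\beta = 0$, then $I(\beta) = 1$. If $\beta \ne 0$, then $I(\beta)$ has mean zero in the Gaussian case. We claim that under (a), (b) or (c), $I(\beta) \to 0$ in $L^2$ uniformly over non-zero $\beta$.

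The exponents of $T_j$ in $\beta$ are multiples of $p^u$, and those of the other variables are multiples of $p^r$. A non-zero $\beta$ contains either $T_j^{p^r + p^u}$, or $T_j^{p^r} T_i^{p^r}$ for some $i \ne j$. If a variable is absent from this monomial, then Lemma~\ref{L:average} applies to that variable with $w = r$. This settles (a), and the first monomial in (b). For the second monomial in (b), apply the lemma to $T_j$ with $w = u \to \infty$.

In (c) we have $u \to \infty$, and only the first monomial occurs. The integer $a_0 := N - p^r - p^u$ is then non-negative and satisfies $s \, |N - a_0| \le p$. So $a_0 \to \infty$, and Lemma~\ref{L:average} again applies with $w \to \infty$. This proves the claim.

It follows that $V$ differs by $o(1)$ in $L^1$ from its mean in the Gaussian case, which is $(1 + o(1)) \, n p^{-2dr} \sigma_N^2$. Lemma~\ref{L:moments} now gives the variance asymptotics and the central limit theorem.

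\medskip
\noindent
{\bf The case where $s/N$ is bounded away from $0$.}
Here $\sigma_N^2$ is of order $N^d$. Fix an integer $\theta \ge 0$ with $s \ge p^{r - \theta}$. Fix also $K \ge 0$, and put $m := 2K + 1$ and $g := g_0 + \cdots + g_K$. Constants may now depend on $\theta$ and $K$, except in \eqref{E:trunc}. The characters of $(F(t), A(t)) \bmod p^m$ are $\Phi((1+T)^t \alpha)$, where
\[
\alpha = \alpha_0 + \sum_j \alpha_j L_j, \qquad \alpha_0, \ldots, \alpha_d \in (p^{-m} \bZ_p/\bZ_p)^d.
\]
By Lemma~\ref{L:count}(i), the number of zeros of level at most $K$, minus its Gaussian mean, is
\[
Z' := p^{dr} \sum_{\alpha \ne 0} \hat g(\alpha) I(\alpha).
\]
Apply Proposition~\ref{P:tail} to $Z_{K+1} - \bar Z_{K+1}$, and Lemma~\ref{L:second} to the Fourier expansion of $\bar Z_{K+1}$. This gives
\begin{equation}
\label{E:trunc}
\limsup_{N \to \infty} \, \sigma_N^{-2} \, \bE[(Z - \mu_N - Z')^2] \le C p^{-K},
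\end{equation}
with $C$ independent of $K$.

Put $N_0 := p^r + p^{r - \theta} \le N + 1$. Now call $k$ \emph{inner} if every $k_j < N_0$, and let $\cF$ be generated by the other coefficients. Put
\[
\rho := r - \theta - 2m, \qquad M := N_0/p^\rho, \qquad \omega_j := (1 + T_j)^{p^\rho} - 1.
\]
The integer $M$ does not depend on $N$ and is a multiple of $p^{m-1}$. Let $B$ be the box with all sides $p^\rho$, and now put $n := \#B$.

Since $\omega_j \equiv T_j^{p^\rho} \bmod p$, we have $\omega_j^{p^{m-1}} \equiv T_j^{p^{\rho + m - 1}} \bmod p^m$. Hence, modulo $p^m$, $L_j$ is a polynomial in $\omega_j$ and $T_j^{N_0} \equiv \omega_j^M$. As $\omega_j$ is monic of degree $p^\rho$, it follows that
\begin{equation}
\label{E:split}
(\bZ/p^m\bZ)[T]/(T_1^{N_0}, \ldots, T_d^{N_0}) = \bigoplus_{b \in B} (1+T)^b S.
\end{equation}
Here $S$ is the subring generated by the $\omega_j$, and it has basis $\omega^h$, $h \in \{0, \ldots, M-1\}^d$. If $t$ reduces to $b$, then the images of $(1+T)^t$ and $(1+T)^t L_j$ lie in $(1+T)^b S$.

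Put $\eta_b := (\langle (1+T)^b \omega^h \rangle \bmod p^m)_h$. By \eqref{E:split}, when $t$ reduces to $b$ the inner terms contribute a function of $\eta_b$ to $(F(t), A(t)) \bmod p^m$. Gaussian inner coefficients make the $\eta_b$ independent and uniform. They also make this contribution uniform, because $N_0 > p^r$ and so every $\alpha \ne 0$ contains an inner monomial. Thus $Y := n^{-1/2} Z'$ has the form in Lemma~\ref{L:moments}.

To check the uniformity hypothesis, let $b_1, \ldots, b_q$ be distinct and non-sparse. A non-trivial character of $(\eta_{b_1}, \ldots, \eta_{b_q})$ is $\Phi(\sum_l (1+T)^{b_l} Q_l(\omega))$ for some polynomials $Q_l = \sum_h Q_{l,h} \omega^h$. Multiply by a power of $p$ so that the $Q_l$ are all killed by $p$ but are not all zero. For $c \in B$, the coefficient of $T^{c + p^\rho h}$ is then $\sum_l Q_{l,h} \binom{b_l}{c}$. Lemma~\ref{L:weight} and \eqref{E:fourier} show that the original character has negligible expectation.

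Computing $V$ with Gaussian inner coefficients, we find
\[
V = \frac{p^{2dr}}{n} \sum_{\alpha, \alpha' \ne 0} \hat g(\alpha) \hat g(\alpha') \int_{H(\alpha, \alpha')} I(\alpha + (1+T)^h \alpha') \, dh.
\]
Here $H(\alpha, \alpha')$ is the set of $h$ for which $\beta := \alpha + (1+T)^h \alpha'$ has no inner monomial. By \eqref{E:split}, this set lies in $p^\rho \bZ_p^d$, so it has measure at most $1/n$. Also $p^{2dr}/n^2$ is bounded. As in the first case, $V$ is within $o(1)$ in $L^1$ of its Gaussian mean, provided that $I(\beta) \to 0$ in $L^2$ uniformly over non-zero $\beta$. We show that this is so if $d \ge 2$ or if (c) holds.

All exponents in $\beta$ are multiples of $p^{\rho - m + 1}$. Fix $w$. By Lemma~\ref{L:average}, it suffices to show that for large $N$ the element $\bar\beta$ contains a monomial $T^k$ with $k_i + p^w \le N + 1$ for some $i$. If it does not, then $\bar\beta$ is a multiple of the single monomial $(T_1 \cdots T_d)^z$, where $z$ is the only multiple of $p^{\rho - m + 1}$ in $(N + 1 - p^w, N]$.

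If $d = 1$, then $a_0 := N - z$ is bounded and $s \, |N - a_0| \le C$. This contradicts (c).

Suppose that $d \ge 2$, and note that $z > p^r$. If $h_i \ne 0$, then $|\binom{h_i}{l}|$ attains its maximum over $1 \le l \le N$ at $z_i := p^{\min(v(h_i), r)}$. This follows from $\binom{h_i}{l} = \frac{h_i}{l} \binom{h_i - 1}{l - 1}$ and Lucas's theorem. Define a linear form on polynomials $f = \sum f_l T_i^l$ by
\[
\pi_i(f) := f_z - \frac{\binom{h_i}{z}}{\binom{h_i}{z_i}} f_{z_i},
\]
or by $\pi_i(f) := f_z$ if $h_i = 0$. It has coefficients in $\bZ_p$, kills $1$ and $(1+T_i)^{h_i}$, and takes $T_i^z$ to $1$. Now $\bar\beta$ is a combination of $1$, $(1+T)^h$, the $L_j$ and the $(1+T)^h L_j$. Each of these is a product of functions of one variable, and at most one factor involves a logarithm. Since $d \ge 2$, the form $\pi_1 \otimes \cdots \otimes \pi_d$ kills each of them, and hence kills $\bar\beta$. But it takes $(T_1 \cdots T_d)^z$ to $1$, which is a contradiction.

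Lemma~\ref{L:moments} now shows that $\bE[Z'] = o(\sigma_N)$ and that every limit law of $Z'/\sigma_N$ is a normal mixture. Under (a), (b) or (c), it shows that $Z'/\sigma_N$ is asymptotically normal, with the same variance as in the Gaussian case up to $o(1)$. By \eqref{E:trunc} for Gaussian coefficients, that variance is $1 + O(p^{-K/2}) + o(1)$. Let $K \to \infty$ and use \eqref{E:trunc} once more. Weak limits of normal mixtures are normal mixtures, so Theorem~\ref{T:clt} follows.

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
(i) When $d = 1$, we have $\psi(0) = 1/(p+1)$ and $\psi = 1$ elsewhere. Also $A(t) \equiv \sum_{c < s} \xi_{p^r + c} \binom{t}{c} \bmod p$. So $p^{-r} \bar Z = 1 - p\zeta/(p+1)$, and Proposition~\ref{P:tail} applies. In the Gaussian case, the law of $\zeta$ does not depend on $r$, has mean $1/p$, and has an atom at $1$. For random signs with $p$ odd and $s = 1$, we have $\zeta = 0$.

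(ii) We evaluate \eqref{E:V}, in which all the $|\hat\varphi(a)|$ with $a \ne 0$ are equal and positive. The terms in which $\beta$ contains $T_j^{p^r + p^u}$ tend to $0$, as before. In the other terms $\beta = a x (T_1 T_2)^{p^r}$, where $x = h_i/p^r \bmod p$ and $i \ne j$. A fixed positive proportion of $h \in H_j$ give such a term with $x \ne 0$, and then $\sum_{a \ne 0} I(\beta) = p^2 \zeta' - 1$, where
\[
\zeta' := \lambda\Big\{t : \sum_{c_1, c_2 < s} \xi_{(p^r, p^r) + c} \binom{t}{c} \equiv 0 \bmod p\Big\}.
\]
Hence $V = C_1 + C_2 \zeta' + o(1)$ in $L^1$, for constants $C_1$ and $C_2 > 0$. The law of $\zeta'$ does not depend on $r$, has mean $p^{-2}$, and has an atom at $1$. So $V_\infty$ is not constant. The limit law then has kurtosis greater than $3$, and it is not normal.

(iii) In \eqref{E:V} we now have $\beta = a x T^N$ with $x = h/p^u \bmod p$. Summing over $a$ and averaging over $x$ shows that $V$ is a positive constant times $\mathbf{1}\{\xi_N \equiv 0 \bmod p\}$.
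\end{proof}

\begin{Rem}
\label{R:final}
(i) For discrete coefficients, $F$ can have infinitely many zeros with positive probability. This is why we count simple zeros. The bound \eqref{E:crude} remains true if non-simple zeros are included, with level $\infty$. So the proof of Proposition~\ref{P:tail} shows that their number is $o(N^{d/2})$ in probability. The statements about convergence in probability and in law therefore also hold for the total number of zeros.

\noindent
(ii) Evans's formula allows deterministic weights $a_k$ in front of the coefficients, and we have treated the case where $a_k = 1$ on a cube. The proof of Theorem~\ref{T:lln}(i) uses non-concentration only for the low indices and those in the sets $p^r e_j + B_j$. That result thus allows arbitrary weights $a_k \in \bZ_p$ at the other indices of the cube. We have not treated general weights.

\noindent
(iii) Condition (c) cannot be dropped, but we do not claim that it is necessary. We have not determined exactly which sequences of degrees give a normal limit when $d = 1$.
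\end{Rem}

\end{document}
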